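\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\YD}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\Bb}{\overline{B}}
\newcommand{\eq}{\coloneqq}
\newcommand{\ad}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
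\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Shapovalov determinants of Nichols algebras]{Shapovalov determinants of Nichols algebras via twisted Hochschild homology and Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Shapovalov determinant of the Drinfeld double of an arbitrary Nichols algebra, and more generally of any connected graded Hopf algebra $B$ of Yetter--Drinfeld modules with finite dimensional components. The braiding need not be diagonal and no root system is assumed. The factors of the determinant are the Reidemeister torsions of a Hochschild complex of $B$ twisted by the grading automorphism. This gives a Jantzen sum formula and a simplicity criterion for Verma modules in every characteristic. Over an arbitrary group, in characteristic zero, we express the multiplicities of the factors in closed form through graded characters. If $B$ is finite dimensional and defined over a group, we show that the simplicity of a Verma module is decided by a single graded trace.
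\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of a highest weight category usually starts with a determinant. A Verma module maps canonically to its contragredient module, with image the corresponding simple module, and one asks for which highest weights this map degenerates in a given degree. Shapovalov answered this for semisimple Lie algebras \cite{Sha}, and Kac and Kazhdan for symmetrizable Kac--Moody algebras \cite{KK}. The determinant is a product of linear factors whose exponents are given by the root multiplicities. From it one obtains the list of simple Verma modules and Jantzen's sum formula \cite{Jan}. There are similar formulas for quantum groups, including at roots of unity \cite{DK,KL}.

\medskip

From the point of view of Hopf algebras, the positive part of a quantum group is one example of a {\em Nichols algebra}. Such an algebra $\mathfrak{B}(V)$ is attached to every Yetter--Drinfeld module $V$ over a Hopf algebra $H$, and these algebras are the building blocks in the classification of pointed Hopf algebras \cite{HS}. Each of them has a Drinfeld double with a triangular decomposition, and hence has Verma modules. When $H$ is the group algebra of a non-abelian group, one obtains the ``quantum groups at non-abelian groups'' of Pogorelsky and Vay \cite{PV}, for instance the doubles of the small Fomin--Kirillov algebras \cite{FK,MS}. The weights are now modules over the double of $H$, and they are in general not one dimensional.

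\medskip

It is natural to ask for the Shapovalov determinant of these doubles. Heckenberger and Yamane found it when the braiding is diagonal and the root system is finite \cite{HY}. Their proof uses root vectors and reflections. For a simple Yetter--Drinfeld module over a non-abelian group, reflections give no information and no PBW basis is known in general. To our knowledge, no general formula has been available, or even proposed, for such Nichols algebras. Their Verma modules have been analysed one example at a time.

\medskip

In this paper we give the formula for all Nichols algebras. We twist the Hochschild complex of the algebra by the automorphism which multiplies elements of degree $n$ by $t^n$. The twisted complex is acyclic over $\kk(t)$ in positive degrees, and we compute its torsion in two ways. The Hopf structure expresses the torsion through Shapovalov determinants. The cyclic structure expresses it through rotations of tensor powers, and these rotations take over the role of the roots.

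\subsection*{Background} Let $\kk$ be an algebraically closed field and $H$ a Hopf algebra over $\kk$ with bijective antipode. Let $B=\bigoplus_{n\geq 0}B^n$ be a graded Hopf algebra in the category $\YD$ of Yetter--Drinfeld modules over $H$, with $B^0=\kk$ and $\dim B^n<\infty$. We write $S$ for its antipode, $\Bb$ for its augmentation ideal and $c$ for the braiding of $\YD$. A finite dimensional $W\in\YD$ has a Verma module $M(W)=B\ot W$. Deforming the weight $W$ by a parameter $t$ gives the {\em Shapovalov morphisms}
$$\Sh_n\colon (B^n\ot W)[t]\to (B^n\ot W)[t],$$
see Section \ref{sec:verma}. If $W$ is simple, then $M(W)$ is simple exactly when all the $\Sh_n$ are invertible at $t=1$.

\medskip

If $B$ is a tensor algebra, $\Sh_n$ is a product of $n$ operators of the form $1-t\cdot(\text{a braid})$. Factorizations of this kind underlie the determinant formulas for quantum symmetrizers \cite{Var,DKKT}. However, the individual factors do not descend to quotients of the tensor algebra. In the non-abelian setting, Pogorelsky and Vay classified the simple modules of the double as heads of Verma modules and determined them for the $12$-dimensional Fomin--Kirillov algebra \cite{PV}. Vay proved that, for finite dimensional Nichols algebras over finite groups in characteristic zero, a Verma module is simple if and only if it is projective \cite{Vay}. The case of dihedral groups is treated in \cite{GV}, and the Shapovalov morphism is studied by means of reflections in \cite{Wolf}.

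\medskip

Our proof combines some classical tools of homological algebra. One is the identification of the Hochschild homology of a Hopf algebra with its homology with adjoint coefficients, see \cite{FT}. Another is the description of the Hochschild complex of an augmented algebra as the cone of $1-(\text{rotation})$ \cite[Section 1.4]{Lod}. The use of Euler characteristics of cyclic complexes to compute determinants is in the spirit of Igusa's work on Cartan matrices \cite{Igu}.

\subsection*{Main results} Let $R$ be the Grothendieck ring of the finite dimensional objects of $\YD$, and let $\ch B=\sum_n[B^n]y^n\in R[[y]]$. Suppose $f$ is an endomorphism of $X[t]$, with $X\in \YD$ finite dimensional, and that $f$ is the identity modulo $t$. For $s\in\kk$ we denote by $\dv_s f\in R$ the class of the generalized $s$-eigenspace of $t$ on $\coker f$. Its dimension is the order of vanishing of $\det f$ at $s$.

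For $j,m\geq 1$ let $E^m_j$ be the part of degree $m$ of $\Bb^{\ot j}\ot W$, where $W$ has degree zero. The {\em rotation} $\tau_j$ of $E_j^m[t]$ applies $t^{|x_1|}S^2$ to the first tensor factor $x_1$, moves it past the other factors and around $W$, and puts it in the last position (Definition \ref{def:rot}). We set
\begin{align*}
\rho_{m,s}&\eq\sum_{j=1}^m(-1)^{j-1}\dv_s\big(1+(-1)^j\tau_j\,\big|\,E_j^m[t]\big)\in R,\\
D_m(t)&\eq\prod_{j=1}^m\det\big(1+(-1)^j\tau_j\,\big|\,E_j^m[t]\big)^{(-1)^{j-1}}\in\kk(t).
\end{align*}
These depend only on $W$ and on the Yetter--Drinfeld modules $B^n$ with their operators $S^2$. They involve neither the product nor the coproduct of $B$.

\begin{Theorem}\label{Thm:det}
For every $B$ and $W$ as above and every $s\in\kk$,
$$\sum_{n\geq 1}\dv_s(\Sh_n)\,y^n=\ch B\cdot\sum_{m\geq 1}\rho_{m,s}\,y^m .$$
In particular,
$$\det \Sh_n=\prod_{m=1}^n D_m(t)^{\dim B^{n-m}}.$$
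\end{Theorem}

This has the same shape as the formula of Kac and Kazhdan, with $\dim B^{n-m}$ as the partition function, and it has the usual consequences. Write $\rho_{m,1}=\sum_\mu k_m(\mu)[\mu]$, where $\mu$ runs over the simple finite dimensional objects of $\YD$ and $k_m(\mu)\in\Z$.

\begin{Corollary}\label{Cor:jantzen}
Let $W$ be simple. The Jantzen filtration $M(W)=M^0\supset M^1\supset\cdots$ satisfies
$$\sum_{i\geq 1}\ch M^i=\sum_{m\geq 1}\sum_\mu k_m(\mu)\,y^m\ch M(\mu).$$
The module $M(W)$ is simple if and only if all the $k_m(\mu)$ vanish. Otherwise, the least $m$ with $\rho_{m,1}\neq 0$ is the lowest degree of $M^1$.
\end{Corollary}

Our second theorem evaluates the classes $\rho_{m,s}$ when $H=\kk G$ for an arbitrary group $G$. In this case an object $X\in\YD$ is a $G$-graded $G$-module. If it is finite dimensional, it has a character $\chi_X(g,\gamma)=\tr(\gamma\,|\,X_g)$, defined on commuting pairs. Let $\theta$ be the operator which acts on $X_g$ by $g$, and put $\phi\eq S^2\theta^{-1}\colon B\to B$. If $B=\mathfrak{B}(V)$ with $V$ simple, then $\theta$ is a scalar $q$ on $V$ and $\phi$ is simply $q^{-n}$ on $B^n$. For $f\in G$ and $b\geq 1$ we collect the graded traces of $f\phi^b$ in the series
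$$\beta_{f,b}(y)\eq\sum_{n\geq 0}\ \sum_{u\in C_G(f)}\tr(f\phi^b\,|\,B^n_u)\;u\,y^n ,$$
whose coefficients are central in the group algebra of the centralizer $C_G(f)$. In characteristic zero we define scalars $p_{f,b}(d,u)$ by
$$\log\beta_{f,b}(y)=\sum_{d\geq 1}\ \sum_{u\in C_G(f)}p_{f,b}(d,u)\;u\,\frac{y^d}{d}.$$

\begin{Theorem}\label{Thm:groups}
Let $H=\kk G$, with $\kk$ of characteristic zero. Given $m,r\geq 1$, write $m=da$ and $r=db$ with $d=\gcd(m,r)$, and choose integers $a',b'$ with $ab'-a'b=1$. Given commuting $g,\gamma\in G$, put $f=g^b\gamma^a$ and $e_u=u^{-1}g^{b'}\gamma^{a'}$. Then
$$\sum_{s\in\kk^\times}s^{-r}\chi_{\rho_{m,s}}(g,\gamma)=\sum_{u\in C_G(f)}p_{f,b}(d,u)\;\chi_W\big(e_u^{\,a}f^{-a'},\,f^{b'}e_u^{-b}\big).$$
\end{Theorem}

For fixed $m$ only finitely many $\rho_{m,s}$ are nonzero, so these power sums determine all of them. Thus the Shapovalov determinants and the Jantzen sum formula can be read off from the graded characters of $B$ and the character of $W$. The zeros lie on an analogue of the Kac--Kazhdan hyperplanes, see Proposition \ref{prop:KK}.

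\medskip

When $B$ is finite dimensional, one of the series above suffices to decide simplicity.

\begin{Theorem}\label{Thm:finite}
Let $H=\kk G$, with $\kk$ of any characteristic. Suppose $B$ is finite dimensional, with top degree $N$. Let $W$ be simple and finite dimensional, and let $g\in G$ be such that $W_g\neq 0$. Then $\Sh_N$ is the scalar by which $\beta_{g,1}(t)$ acts on $W_g$. The Verma module $M(W)$ is simple if and only if
$$\sum_{n=0}^N\ \sum_{u\in C_G(g)}\tr(g\phi\,|\,B^n_u)\;u$$
acts on $W_g$ by a nonzero scalar.
\end{Theorem}

Together with \cite{Vay}, this identifies the simple projective Verma modules of all the quantum groups at non-abelian groups. It also produces an analogue of the Steinberg module. For a homomorphism $\eta\colon G\to\kk^\times$, let $\kk_\eta$ be the corresponding one dimensional module, placed in $G$-degree $1$.

\begin{Corollary}\label{Cor:steinberg}
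Let $B$ be finite dimensional over $\kk G$ and generated by $V=B^1$. Suppose that $\theta$ acts on $V$ by a scalar $q$, and that $\eta(h)=q$ whenever $V_h\neq 0$. Then $M(\kk_\eta)$ is simple if and only if $\dim B\neq 0$ in $\kk$.
\end{Corollary}

\subsection*{Future directions} Our formulas take the graded character of $B$ as input, just as the formula of Kac and Kazhdan takes the root multiplicities. For most infinite dimensional Nichols algebras over non-abelian groups this character is unknown. On the other hand, the left hand side of Theorem \ref{Thm:det} is the character of an actual graded object. It would be interesting to know how strongly the resulting inequalities restrict $\ch B$.

\medskip

The integers $k_m(\mu)$ can be negative, and this already happens for small quantum groups (Example \ref{ex:rankone}). So the sum formula does not by itself list the composition factors of a Verma module, and we do not determine the characters of the simple modules here.

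\subsection*{Structure of the paper} Section \ref{sec:hopf} fixes notation and contains the one Hopf algebra identity that the proof of Theorem \ref{Thm:det} needs. In Section \ref{sec:verma} we recall Verma modules and describe the Shapovalov morphism as a twisted adjoint action. Section \ref{sec:det} contains the proofs of Theorem \ref{Thm:det} and Corollary \ref{Cor:jantzen}. In Section \ref{sec:groups} we specialize to groups, prove the remaining results, and compare them with the computations of \cite{PV}.

\section{Braided Hopf algebras}\label{sec:hopf}

In this section we collect the facts about Hopf algebras in $\YD$ that we use. A general reference is \cite{HS}.

\subsection{Basic notions and notation} An object $X\in\YD$ is a left $H$-module and a left $H$-comodule, with coaction $x\mapsto x_{(-1)}\ot x_{(0)}$, such that
$$(hx)_{(-1)}\ot (hx)_{(0)}=h_{(1)}x_{(-1)}S_H(h_{(3)})\ot h_{(2)}x_{(0)} .$$
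The braiding is $c_{X,Y}(x\ot x')=x_{(-1)}x'\ot x_{(0)}$, so the ring $R$ is commutative. For an $\N$-graded object $X$ with finite dimensional components we put $\ch X=\sum_n[X^n]y^n$.

Throughout, $B$ is as in the introduction. We denote its product by $\mathsf m$, its counit by $\epsilon$ and its coproduct by $\Delta(x)=x^{(1)}\ot x^{(2)}$. The degree of a homogeneous element $x$ is $|x|$. The antipode satisfies
\begin{equation}\label{eq:antipode}
S\,\mathsf m=\mathsf m\,c\,(S\ot S),\qquad \Delta S=(S\ot S)\,c\,\Delta .
\end{equation}
The main example is the Nichols algebra of a finite dimensional $V\in\YD$.

\subsection{Bimodules and the adjoint action} Let $F$ be a $B$-bimodule in $\YD$, with both actions written with a dot. The {\em adjoint action} on $F$ is
\begin{equation}\label{eq:ad}
x\ad v\eq x^{(1)}\cdot\big(x^{(2)}{}_{(-1)}v\big)\cdot S\big(x^{(2)}{}_{(0)}\big).
\end{equation}
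It is a morphism in $\YD$, and it is a left action by the first identity in \eqref{eq:antipode}. Bimodule maps commute with it.

\begin{lemma}\label{lem:cyclic}
For $x\in B$ and $v\in F$ we have
$$S(x^{(1)})\ad(x^{(2)}\cdot v)=(x_{(-1)}v)\cdot S^2(x_{(0)}).$$
Hence $x\cdot v\equiv (x_{(-1)}v)\cdot S^2(x_{(0)})$ modulo $\Bb\ad F$.
\end{lemma}

\begin{proof}
By the second identity in \eqref{eq:antipode}, the left hand side is
$$\big(x^{(1)}{}_{(-2)}S(x^{(2)})\big)\cdot\big(x^{(1)}{}_{(-1)}(x^{(3)}\cdot v)\big)\cdot S^2\big(x^{(1)}{}_{(0)}\big).$$
The left action is $H$-linear, so this equals
$$\Big(x^{(1)}{}_{(-1)}\big(S(x^{(2)})x^{(3)}\cdot v\big)\Big)\cdot S^2\big(x^{(1)}{}_{(0)}\big),$$
and the antipode axiom gives the formula. Modulo $\Bb\ad F$ we may replace $S(x^{(1)})$ by $\epsilon(x^{(1)})$, which gives the second assertion.
\end{proof}

\subsection{Divisors} Let $Z\in\YD$ be finite dimensional and endowed with an endomorphism $t$. For $s\in\kk$, the generalized $s$-eigenspace of $t$ is a subobject of $Z$. We write $\langle Z\rangle_s\in R$ for its class. This is additive on exact sequences, and $\langle X\ot Z\rangle_s=[X]\langle Z\rangle_s$ if $t$ acts on the second factor.

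Now let $X\in\YD$ be finite dimensional. Let $f$ be a $\kk[t]$-linear endomorphism of $X[t]$ in $\YD$ with $f\equiv\id$ modulo $t$. Then $\det f$ has constant term $1$. So $f$ is injective, its cokernel is finite dimensional, and $t$ is invertible on the cokernel. With $\dv_sf\eq\langle\coker f\rangle_s$, the Smith normal form gives
\begin{equation}\label{eq:detdiv}
\det f=\prod_{s\in\kk^\times}(1-t/s)^{\dim\dv_s f}.
\end{equation}

\section{Verma modules and the Shapovalov morphism}\label{sec:verma}

The material of this section is standard, compare \cite{PV,HS,Wolf}. We include it in order to fix conventions.

\subsection{Verma and co-Verma modules} Let $A=B\#H$ be the bosonization of $B$. It is an ordinary graded Hopf algebra with $A^0=H$, and we let $\pi\colon A\to H$ be the projection. For $x\in B$,
\begin{equation}\label{eq:boson}
\Delta_A(x)=x^{(1)}x^{(2)}{}_{(-1)}\ot x^{(2)}{}_{(0)},\qquad S_A(x)=S_H(x_{(-1)})\,S(x_{(0)}).
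\end{equation}
We work with Yetter--Drinfeld modules over $A$. When $A$ is finite dimensional, these are the modules over its Drinfeld double.

Let $W\in\YD$. The {\em Verma module} is $M(W)=A\ot_HW$. Its action is left multiplication and its coaction is
$$a\ot w\mapsto a_{(1)}w_{(-1)}S_A(a_{(3)})\ot(a_{(2)}\ot w_{(0)}).$$
The {\em co-Verma module} is the cotensor product $M^\vee(W)=A\,\square_HW$. Its coaction is $\Delta_A\ot\id$ and its action is
$$a\cdot(a'\ot w)=a_{(1)}a'S_A(a_{(3)})\ot\pi(a_{(2)})w .$$
Both are Yetter--Drinfeld modules over $A$. The map $w\mapsto w_{(-1)}\ot w_{(0)}$ is $H$-linear and $A$-colinear, so it extends uniquely to a morphism
$$\Sh\colon M(W)\to M^\vee(W)$$
of Yetter--Drinfeld modules over $A$. We identify both modules with $B\ot W$. For $M(W)$ this is the obvious identification, and for $M^\vee(W)$ we use $x_0\ot w\mapsto x_0w_{(-1)}\ot w_{(0)}$. Then $B$ acts on $M(W)$ by left multiplication. Substituting \eqref{eq:boson}, we find that $x\in B$ acts on $M^\vee(W)$ by
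\begin{equation}\label{eq:coverma}
x_0\ot w\mapsto x^{(1)}\big(z_{(-2)}x_0\big)\big((z_{(-1)}w)_{(-1)}S(z_{(0)})\big)\ot(z_{(-1)}w)_{(0)},\qquad z=x^{(2)}.
\end{equation}

\begin{lemma}\label{lem:simple}
If $W$ is simple, then the image of $\Sh$ is simple. In particular, $M(W)$ is simple if and only if $\Sh$ is injective.
\end{lemma}

\begin{proof}
Let $v\neq 0$ be an element of a subobject $L\subset M^\vee(W)$, and let $n$ be the largest degree occurring in $v$. The component of the coaction of $v$ in $A^n\ot M^\vee(W)$ is nonzero, and its second leg has degree zero. So $L$ meets the degree zero part $W$. Since $W$ is simple, $L$ contains $W$, and hence contains the image of $\Sh$.
\end{proof}

\subsection{Twisting by the grading}\label{subs:twist} From now on $W$ is finite dimensional. We make $N\eq (B\ot W)[t]$ into a graded $B$-bimodule in $\YD$ by
\begin{equation}\label{eq:bimodule}
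x\cdot(x_0\ot w)=xx_0\ot w,\qquad (x_0\ot w)\cdot x=t^{|x|}\,x_0\,(w_{(-1)}x)\ot w_{(0)}.
\end{equation}
Here $t$ and $W$ have degree zero. In other words, the right action is twisted by the grading automorphism $x\mapsto t^{|x|}x$.

\begin{definition}
The {\em Shapovalov morphism} $\Sh_n$ is the part of degree $n$ of the $\kk[t]$-linear map
$$(B\ot W)[t]\to N,\qquad x\ot w\mapsto x\ad(1\ot w).$$
\end{definition}

This map takes left multiplication by $B$ to the adjoint action. The term of \eqref{eq:ad} with $x^{(2)}=1$ is $x\ot w$, and all other terms are divisible by $t$. Hence $\Sh_n\equiv\id$ modulo $t$, and $\Sh_0=\id$. Comparing \eqref{eq:ad} and \eqref{eq:bimodule} with \eqref{eq:coverma} shows that $\bigoplus_n\Sh_n$ specializes to $\Sh$ at $t=1$.

\medskip

The variable $t$ is a deformation of the weight. Indeed, let $H'=H\ot\kk[K^{\pm 1}]$ with $K$ group-like. Let $K$ act trivially on $B$, and multiply the coaction on $B^n$ by $K^n$. This does not change the braiding of $B$, so $B$ is a Hopf algebra over $H'$. Let $K$ act by $t$ on $W[t^{\pm1}]$, and leave the coaction unchanged. Then \eqref{eq:coverma} acquires the factor $t^{|z|}$. So $\bigoplus_n\Sh_n$, with $t$ inverted, is the morphism $\Sh$ of the weight $W[t^{\pm 1}]$ over $B\#H'$. Setting $t=1$ and $K=1$ recovers $M(W)$ and $M^\vee(W)$.

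\subsection{The Jantzen filtration} Let $\mathcal O$ be the localization of $\kk[t]$ at $\varpi=t-1$. Let $X=B\ot W\ot\mathcal O$, and let $f=\bigoplus_n\Sh_n$, acting on $X$. Put $X^i=f^{-1}(\varpi^iX)$, and let $M^i$ be the image of $X^i$ in $X/\varpi X=M(W)$. By the previous paragraph, the $M^i$ are graded Yetter--Drinfeld submodules of $M(W)$. Moreover $M^1=\ker\Sh$.

\begin{lemma}\label{lem:jantzen}
We have $\sum_{i\geq 1}\ch M^i=\sum_{n\geq1}\dv_1(\Sh_n)\,y^n$.
\end{lemma}

\begin{proof}
Let $Z=X/fX$, and let $Z[i]$ be the kernel of $\varpi^i$ on $Z$. The map $v\mapsto\varpi^{-i}f(v)$ induces an isomorphism $X^i/\varpi^iX\cong Z[i]$. It takes $X^i\cap\varpi X=\varpi X^{i-1}$ onto $Z[i-1]$. Hence $M^i\cong Z[i]/Z[i-1]$ as graded objects of $\YD$, and we sum over $i$.
\end{proof}

\section{The determinant formula}\label{sec:det}

In this section we prove Theorem \ref{Thm:det}. We begin with the rotation operators. In Subsection \ref{subs:hoch} we show that the homology of $B$ with coefficients in $(N,\ad)$ is computed by a twisted Hochschild complex, and in Subsection \ref{subs:torsion} we compute the Euler characteristic of that complex.

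\subsection{Rotations} Put $E_j=\Bb^{\ot j}\ot W$. Its part $E_j^m$ of degree $m$ is finite dimensional, and vanishes for $j>m$.

\begin{definition}\label{def:rot}
For $j\geq 1$, the {\em rotation} $\tau_j$ is the endomorphism of $E_j[t]$ given by
$$\tau_j(x_1\ot v)=t^{|x_1|}\,(\id\ot c_{W,\Bb})\,c_{\Bb,\,E_{j-1}}\big(S^2(x_1)\ot v\big),\qquad x_1\in\Bb,\ v\in E_{j-1}.$$
\end{definition}

It is a graded morphism in $\YD$ and it is divisible by $t$. So $1\pm\tau_j$ is the identity modulo $t$, and the classes $\rho_{m,s}$ of the introduction are well defined.

\begin{example}
Let $B=T(V)$, with $V$ primitive of degree one. For $v\in V$ and $v'\in V^{\ot(n-1)}\ot W$ we have $v\ad v'=(1-\tau_n)(v\ot v')$. Hence $\Sh_n=(1-\tau_n)(\id_V\ot\Sh_{n-1})$, and Theorem \ref{Thm:det} says that $D_m=\det(1-\tau_m\,|\,V^{\ot m}\ot W)$. For a general $B$, the other terms in the alternating product $D_m$ account for the relations.
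\end{example}

\subsection{The twisted Hochschild complex}\label{subs:hoch} Let $Y$ be a graded left $B$-module in $\YD$. We denote by $\BB(Y)$ its bar complex, with terms $\BB_i(Y)=\Bb^{\ot i}\ot Y$. This is an exact functor of $Y$, its differentials are morphisms in $\YD$, and $H_0(\BB(Y))=Y/\Bb Y$. If $Y=B\ot U$ is free, the higher homology vanishes. A bimodule will always be regarded as a left module through $\ad$ when we apply $\BB$ to it.

Consider the graded bimodules
$$F_j\eq B\ot\Bb^{\ot j}\ot N,\qquad j\geq 0,$$
where $B$ acts on the left on the first factor and on the right on $N$. With the usual differential $\sum_{i=0}^j(-1)^id_i$, where $d_i$ multiplies two consecutive factors, they form the bar resolution $F_\bullet\to N$. It is a resolution by bimodules in $\YD$. Let
$$C_j\eq 1\ot\Bb^{\ot j}\ot N\subset F_j,$$
and note that $C_j$ is stable under the right action.

\begin{lemma}\label{lem:free}
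The map $B\ot C_j\to F_j$, $x\ot v\mapsto x\ad v$, is bijective. Thus $F_j=C_j\oplus(\Bb\ad F_j)$. The projection $P\colon F_j\to C_j$ satisfies
$$P(x\cdot v)=(x_{(-1)}v)\cdot S^2(x_{(0)}),\qquad x\in B,\ v\in C_j .$$
\end{lemma}

\begin{proof}
We have $F_j=B\ot C_j$ through the left action. By \eqref{eq:ad}, $x\ad v$ is $x\ot v$ plus terms whose first factor has degree less than $|x|$. So the map is unitriangular, and hence bijective. The formula for $P$ follows from Lemma \ref{lem:cyclic}, since its right hand side lies in $C_j$.
\end{proof}

We identify $C_j$ with $F_j/(\Bb\ad F_j)$. The differential of $F_\bullet$ then makes $C_\bullet$ into a complex, which we call the {\em twisted Hochschild complex}. Explicitly, for $v\in N$,
\begin{equation}\label{eq:hoch}
\begin{split}
d(x_1\ot\dots\ot x_j\ot v)={}&P\big(x_1\cdot(1\ot x_2\ot\dots\ot x_j\ot v)\big)\\
&+\sum_{i=1}^{j-1}(-1)^ix_1\ot\dots\ot x_ix_{i+1}\ot\dots\ot x_j\ot v\\
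&+(-1)^jx_1\ot\dots\ot x_{j-1}\ot x_j\cdot v .
\end{split}
\end{equation}

\begin{proposition}\label{prop:adjoint}
There is a graded $\kk[t]$-linear isomorphism $H_*(\BB(N))\cong H_*(C_\bullet)$ in $\YD$.
\end{proposition}

\begin{proof}
Consider the double complex $\BB_i(F_j)$, which is bounded in each degree. Its homology in the direction of $j$ is $\BB(N)$, placed in $j=0$, because $\BB$ is exact. By Lemma \ref{lem:free}, each $F_j$ is free for the adjoint action. So the homology in the direction of $i$ is $C_\bullet$, placed in $i=0$.
\end{proof}

\subsection{The torsion of the twisted complex}\label{subs:torsion} Let $C^m_\bullet$ be the part of $C_\bullet$ of degree $m$.

\begin{proposition}\label{prop:euler}
For $m\geq 1$ the homology of $C^m_\bullet$ is finite dimensional over $\kk$, and
$$\sum_{j\geq 0}(-1)^j\big\langle H_j(C^m_\bullet)\big\rangle_s=\rho_{m,s}.$$
\end{proposition}

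\begin{proof}
Split the factor $B$ of $N$ as $\Bb\oplus\kk$. This gives $C_j^m=C'_j\oplus C''_j$, with
$$C'_j=E^m_{j+1}[t],\qquad C''_j=E^m_j[t],$$
and $C''_0=0$ since $m\geq 1$. By \eqref{eq:hoch}, $C'_\bullet$ is a subcomplex. On $C''_j$ we write $d=d''+\delta$, where $d''$ takes values in $C''_{j-1}$ and $\delta$ in $C'_{j-1}$. The middle terms of \eqref{eq:hoch} make up $d''$. The first term is $\tau_j$, by Lemma \ref{lem:free} and \eqref{eq:bimodule}, and the last term is $(-1)^j\id$. Thus
$$\delta=\tau_j+(-1)^j=(-1)^j\big(1+(-1)^j\tau_j\big)\colon E_j^m[t]\to E_j^m[t].$$
In particular $\delta$ is injective, with finite dimensional cokernel.

Since $d^2=0$, we have $d\delta=-\delta d''$. So the spaces $\delta(C''_{j+1})\oplus C''_j$ form a subcomplex of $C^m_\bullet$. Up to signs it is the cone of the isomorphism $\delta\colon C''_\bullet\to\delta(C''_\bullet)$, and therefore it is acyclic. The quotient by it is a bounded complex of finite dimensional objects, whose term in homological degree $j-1$ is $\coker(1+(-1)^j\tau_j)$. The proposition follows by taking the Euler characteristic of this quotient.
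\end{proof}

\begin{remark}
By \eqref{eq:detdiv}, the proposition says that $D_m$ is the alternating product of the orders of the torsion $\kk[t]$-modules $H_j(C^m_\bullet)$. That is, $D_m^{\pm1}$ is the Reidemeister torsion of $C^m_\bullet\ot_{\kk[t]}\kk(t)$, up to a nonzero constant. The sign of the exponent depends on the convention for torsion.
\end{remark}

\subsection{Proof of Theorem \ref{Thm:det}}

\begin{proof}[Proof of Theorem \ref{Thm:det}]
The Shapovalov morphisms give an exact sequence of graded left $B$-modules
$$0\to (B\ot W)[t]\to (N,\ad)\to Z\to 0,\qquad Z^n=\coker\Sh_n .$$
The first module is free, so the homology of its bar complex is $W[t]$, which lies in degree zero. The long exact sequence and Proposition \ref{prop:adjoint} then give
$$H_*(\BB(Z))^m\cong H_*(\BB(N))^m\cong H_*(C^m_\bullet)\qquad\text{for }m\geq 1 .$$
Moreover $\BB(Z)$ vanishes in degree zero, since $Z^0=0$. In each degree, $\BB(Z)$ is a bounded complex of finite dimensional objects. So its Euler characteristic can be computed from its terms $\Bb^{\ot i}\ot Z$. By Proposition \ref{prop:euler} we get
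\begin{align*}
\sum_{m\geq 1}\rho_{m,s}\,y^m&=\sum_{i\geq 0}(-1)^i(\ch B-1)^i\cdot\sum_{n\geq 1}\langle Z^n\rangle_s\,y^n\\
&=(\ch B)^{-1}\sum_{n\geq 1}\dv_s(\Sh_n)\,y^n .
\end{align*}
This is the first formula. The second follows by taking dimensions and using \eqref{eq:detdiv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:jantzen}]
The sum formula follows from Lemma \ref{lem:jantzen}, Theorem \ref{Thm:det} at $s=1$, and $\ch M(\mu)=\ch B\cdot[\mu]$. Its left hand side vanishes if and only if $M^1=0$. By Lemma \ref{lem:simple}, this is equivalent to the simplicity of $M(W)$. If $M^1\neq0$, the lowest term of the left hand side lies in the lowest degree of $M^1$. Since $\ch B$ has constant term $1$, the remaining assertions follow.
\end{proof}

\section{Nichols algebras over groups}\label{sec:groups}

In this section $H=\kk G$, where $G$ is any group. We first describe the powers of the rotations and compute their traces, which proves Theorem \ref{Thm:groups}. In Subsection \ref{subs:finite} we treat finite dimensional $B$, and we end with examples.

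\subsection{Powers of the rotations} An object of $\YD$ is now a $G$-module $X=\bigoplus_gX_g$ with $\gamma X_g=X_{\gamma g\gamma^{-1}}$. The braiding is $c(x\ot x')=gx'\ot x$ for $x\in X_g$. The operator $\theta$ is a natural automorphism of the identity functor, and $\theta_{X\ot Y}=c^2(\theta_X\ot\theta_Y)$. By \eqref{eq:antipode} we also have $S^2\mathsf m=\mathsf m\,c^2(S^2\ot S^2)$. Hence $\phi=S^2\theta^{-1}$ is a graded algebra automorphism of $B$ in $\YD$. It equals $\theta^{-1}$ on $B^1$. In particular, if $B$ is generated by $B^1$ and $\theta=q$ on $B^1$, then $\phi=q^{-n}$ on $B^n$.

\begin{lemma}\label{lem:powers}
Let $x_1,\dots,x_j\in\Bb$ and $w\in W$ be homogeneous, of $G$-degrees $g_1,\dots,g_j$ and $g_0$. For $i\geq 1$ put $x_{i+j}=g_0\phi(x_i)$ and $g_{i+j}=g_0g_ig_0^{-1}$. Then, for $p\geq 1$,
$$\tau_j^p(x_1\ot\dots\ot x_j\ot w)=t^{|x_1|+\dots+|x_p|}\,g_1\cdots g_p\,(x_{p+1}\ot\dots\ot x_{p+j}\ot w).$$
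\end{lemma}

\begin{proof}
We have $S^2x_1=g_1\phi(x_1)$. The first braiding in $\tau_j$ applies $g_1$ to all the other factors. The second one applies $g_1g_0g_1^{-1}$, the degree of $g_1w$, to $g_1\phi(x_1)$. This gives the case $p=1$. The general case follows by induction, because $\tau_j$ is $G$-equivariant.
\end{proof}

The case $p=j$ locates the zeros of the determinant. For a simple finite dimensional $\mu\in\YD$, let $\theta_\mu$ be the scalar by which $\theta$ acts on $\mu$.

\begin{proposition}\label{prop:KK}
Suppose that $B$ is generated by $B^1$, that $\theta=q$ on $B^1$, and that $W$ is simple. If a simple object $\mu$ occurs in $\rho_{m,s}$, then
$$s^m\,\theta_\mu=q^m\,\theta_W .$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:powers} gives $\tau_j^j=t^mq^{-m}\theta_W^{-1}\,\theta$ on $E_j^m[t]$. On the cokernel of $1+(-1)^j\tau_j$ we have $\tau_j^j=(-1)^{j(j-1)}=1$. Now evaluate this on a simple subquotient $\mu$ on which $t=s$.
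\end{proof}

\subsection{Proof of Theorem \ref{Thm:groups}} In this subsection $\kk$ has characteristic zero. We fix commuting elements $g,\gamma\in G$. The traces that we are about to compute are analogous to the generalized Frobenius--Schur indicators of \cite{NS}, which explains why $SL_2(\Z)$ appears. For groups they can be found directly.

\begin{lemma}\label{lem:log}
Let $X\in\YD$ be finite dimensional, and let $\psi$ be a $\kk[t]$-linear endomorphism of $X[t]$ in $\YD$ with $\psi\equiv\id$ modulo $t$. Then, in $\kk[[t]]$,
$$\tr(\gamma\log\psi\,|\,X_g)=\sum_{s\in\kk^\times}\chi_{\dv_s\psi}(g,\gamma)\log(1-t/s).$$
\end{lemma}

\begin{proof}
Since $\gamma$ commutes with $\psi$, we may replace $X_g$ by a generalized eigenspace of $\gamma$, say with eigenvalue $\xi$. There the left hand side is $\xi\tr\log\psi=\xi\log\det\psi$. The formula follows from the analogue of \eqref{eq:detdiv} for this eigenspace.
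\end{proof}

\begin{lemma}\label{lem:trace}
Let $a,b\geq 1$ be coprime, and let $a',b',f$ and $e_u$ be as in Theorem \ref{Thm:groups}. Let $j=\ell a$ and $p=\ell b$ with $\ell\geq1$. Then
$$\sum_my^m\tr\big(\gamma\tau_j^p\,\big|\,(E^m_j)_g\big)=\sum_{u\in C_G(f)}\Big[\big(\beta_{f,b}(y^at^b)-1\big)^\ell\Big]_u\,\chi_W\big(e_u^{\,a}f^{-a'},f^{b'}e_u^{-b}\big),$$
where $[\;\cdot\;]_u$ denotes the coefficient of $u$.
\end{lemma}

\begin{proof}
The operator $\gamma\tau_j^p$ permutes the subspaces
$$B^{n_1}_{g_1}\ot\dots\ot B^{n_j}_{g_j}\ot W_{g_0},\qquad n_i\geq 1,\quad g_1\cdots g_jg_0=g,$$
and only those that it fixes contribute to the trace. Extend the indices by $n_{i+j}=n_i$ and $g_{i+j}=g_0g_ig_0^{-1}$ for $i\geq1$, and put $z=\gamma g_1\cdots g_p$. By Lemma \ref{lem:powers}, the subspace is fixed if and only if
\begin{equation}\label{eq:fixed}
zg_0=g_0z,\qquad g_{i+p}=z^{-1}g_iz,\qquad n_{i+p}=n_i\qquad(i\geq 1).
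\end{equation}

We first parametrize the solutions. Suppose \eqref{eq:fixed} holds, and put
$$f'=g_0^bz^a,\qquad e=g_0^{b'}z^{a'},\qquad u=g_1\cdots g_\ell .$$
We have $bj-ap=0$ and $b'j-a'p=\ell$. Hence $f'$ commutes with every $g_i$, and $g_{i+\ell}=eg_ie^{-1}$ and $n_{i+\ell}=n_i$. From $ab'-a'b=1$ we get
\begin{equation}\label{eq:inner}
g_0=e^af'^{-a'},\qquad z=f'^{b'}e^{-b}.
\end{equation}
Since $g_1\cdots g_{k\ell}=(ue)^ke^{-k}$ for all $k$, it follows that
\begin{equation}\label{eq:outer}
g=g_1\cdots g_jg_0=(ue)^af'^{-a'},\qquad\gamma=z(g_1\cdots g_p)^{-1}=f'^{b'}(ue)^{-b}.
\end{equation}
As $f'$ commutes with $ue$, the equations \eqref{eq:outer} are equivalent to $f'=g^b\gamma^a$ and $ue=g^{b'}\gamma^{a'}$. That is, $f'=f$ and $e=e_u$.

Conversely, choose any $g_1,\dots,g_\ell\in C_G(f)$ and $n_1,\dots,n_\ell\geq 1$. Put $u=g_1\cdots g_\ell$, $e=e_u$ and $f'=f$. Define the other $g_i$ and $n_i$ by $g_{i+\ell}=eg_ie^{-1}$ and $n_{i+\ell}=n_i$, and define $g_0$ and $z$ by \eqref{eq:inner}. Then \eqref{eq:fixed} and \eqref{eq:outer} hold. So the fixed subspaces correspond bijectively to these choices.

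On a fixed subspace, $\gamma\tau_j^p$ is $t^{b(n_1+\dots+n_\ell)}$ times the map
$$x_1\ot\dots\ot x_j\ot w\mapsto zx_{p+1}\ot\dots\ot zx_{p+j}\ot zw .$$
This permutes the first $j$ tensor factors in $\ell$ cycles of length $a$. The cycle through a position $i\leq\ell$ composes to $x_i\mapsto z^ax_{i+ap}$. Since $ap=bj$, we have $z^ax_{i+ap}=z^ag_0^b\phi^bx_i=f\phi^bx_i$. Therefore the trace on this subspace is
$$\chi_W(g_0,z)\prod_{i=1}^\ell t^{bn_i}\tr\big(f\phi^b\,|\,B^{n_i}_{g_i}\big).$$
The subspace has degree $m=a(n_1+\dots+n_\ell)$. Summing over the $g_i$ and the $n_i$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:groups}]
By Lemma \ref{lem:log} and the definition of $\rho_{m,s}$,
\begin{equation}\label{eq:series}
\sum_{m,s}y^m\chi_{\rho_{m,s}}(g,\gamma)\log(1-t/s)=-\sum_{j,p\geq 1}\frac{(-1)^{(j-1)(p+1)}}{p}\sum_my^m\tr\big(\gamma\tau_j^p\,\big|\,(E_j^m)_g\big).
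\end{equation}
Write $j=\ell a$ and $p=\ell b$ with $a,b$ coprime. The integer $(j-1)(p+1)$ is odd exactly when $j$ and $p$ are both even, that is, when $\ell$ is even. So the coefficient in \eqref{eq:series} is $(-1)^{\ell-1}/(\ell b)$. We apply Lemma \ref{lem:trace} and sum over $\ell$. The right hand side of \eqref{eq:series} becomes
$$-\sum_{\gcd(a,b)=1}\frac1b\sum_{u\in C_G(f)}\big[\log\beta_{f,b}(y^at^b)\big]_u\,\chi_W\big(e_u^{\,a}f^{-a'},f^{b'}e_u^{-b}\big),$$
where $f$ and $e_u$ depend on $(a,b)$. The monomial $y^mt^r$ occurs only for $(a,b)=(m/d,r/d)$. Its coefficient is $-1/r$ times the right hand side of the formula in the theorem. On the left hand side of \eqref{eq:series}, its coefficient is $-\frac1r\sum_ss^{-r}\chi_{\rho_{m,s}}(g,\gamma)$.
\end{proof}

In characteristic zero the characters of the simple finite dimensional objects are linearly independent. Hence Theorem \ref{Thm:groups} determines the classes $\rho_{m,s}$ themselves.

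\subsection{The finite dimensional case}\label{subs:finite} We now let $\kk$ have any characteristic, and suppose that $B$ is finite dimensional, with top degree $N$. The elements of $B^N$ are integrals, so $B^N$ is one dimensional by the uniqueness of integrals, see \cite{AG} or \cite[Section 4.4]{HS}. Write $B^N=\kk\Lambda$, and let $g_\Lambda$ be the $G$-degree of $\Lambda$. Let $\lambda\colon B\to\kk$ be the functional which vanishes in degrees less than $N$ and has $\lambda(\Lambda)=1$. The following is a braided version of the identity behind Radford's trace formula \cite{Rad}.

\begin{lemma}\label{lem:radford}
For $x\in B$ we have $\lambda(\Lambda^{(1)}x)\,S(\Lambda^{(2)})=\phi(x)$.
\end{lemma}

\begin{proof}
In the braided tensor product algebra $B\ot B$ we have $x\ot 1=\Delta(x^{(1)})\big(1\ot S(x^{(2)})\big)$. Since $\Lambda x'=\epsilon(x')\Lambda$ for every $x'\in B$, it follows that
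$$\Delta(\Lambda)(x\ot 1)=\Delta(\Lambda)\big(1\ot S(x)\big).$$
Apply $\lambda\ot\id$. The right hand side gives $S(x)$. The left hand side gives $\lambda\big(\Lambda^{(1)}(hx)\big)\Lambda^{(2)}$, where $h$ is the $G$-degree of $\Lambda^{(2)}$. We may assume that $x$ is homogeneous. As $\Lambda^{(1)}$ has degree $g_\Lambda h^{-1}$, a term can be nonzero only if $hx\in B_h$, that is, if $x\in B_h$. In that case $hx=\theta x$, and for other $h$ the corresponding term with $\theta x$ vanishes as well. Hence $\lambda\big(\Lambda^{(1)}\theta(x)\big)\Lambda^{(2)}=S(x)$. Now apply $S$ and replace $x$ by $\theta^{-1}x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:finite}]
Let $w\in W_g$. Denote by $\sum_{n,u}$ the sum over the components of $\Delta(\Lambda)$ with $\Lambda^{(2)}\in B^n_u$. By \eqref{eq:ad} and \eqref{eq:bimodule},
$$\Sh_N(\Lambda\ot w)=\sum_{n,u}t^n\,\Lambda^{(1)}\big(ugu^{-1}S(\Lambda^{(2)})\big)\ot uw .$$
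The first tensor factor lies in $B^N$ and has $G$-degree $g_\Lambda\,gug^{-1}u^{-1}$. So it vanishes unless $u\in C_G(g)$. For such $u$, Lemma \ref{lem:radford} shows that $g\phi$ acts on $B^n_u$ by $x\mapsto\lambda(\Lambda^{(1)}x)\,gS(\Lambda^{(2)})$. Taking the trace, the $(n,u)$-component of $\lambda\big(\Lambda^{(1)}\,gS(\Lambda^{(2)})\big)$ equals $\tr(g\phi\,|\,B^n_u)$. Thus
$$\Sh_N(\Lambda\ot w)=\Lambda\ot\beta_{g,1}(t)\,w .$$
The space $W_g$ is a simple module over $C_G(g)$, so $\beta_{g,1}(t)$ acts on it by a scalar. Since $\Sh_N$ is $G$-equivariant, it is this scalar on all of $B^N\ot W$.

By Lemma \ref{lem:simple}, it remains to show that $\Sh$ is injective if it is injective in degree $N$. By Lemma \ref{lem:radford}, for every nonzero $x\in B^n$ there is $x'\in B^{N-n}$ with $x'x\neq 0$. Hence every nonzero $B$-submodule of $B\ot W$ meets $B^N\ot W$. This applies to $\ker\Sh$.
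\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:steinberg}]
Take $g=1$. We have $\phi=q^{-n}$ on $B^n$, and $\eta(u)=q^n$ whenever $B^n_u\neq 0$. So $\beta_{1,1}(1)$ acts on $\kk_\eta$ by $\sum_n\dim B^n=\dim B$.
\end{proof}

For instance, the corollary applies with $\eta=\sgn$ to the $576$-dimensional Nichols algebras over the transpositions of $S_4$ \cite{FK,MS}.

\subsection{Examples} We end by comparing our formulas with two known cases. We take $\kk$ of characteristic zero.

\begin{example}\label{ex:rankone}
Let $G=\langle K\rangle\cong\Z$, and let $B=\kk[v]/(v^\ell)$. Here $v$ has $G$-degree $K$, and $Kv=qv$ for a root of unity $q$ of order $\ell\geq 2$. Let $W$ be trivial. Only the degree $g=K^m$ occurs in $\rho_{m,s}$. For $\gamma=1$, Theorem \ref{Thm:groups} gives
$$\sum_ss^{-r}\dim\rho_{m,s}=q^{(m-1)r}\cdot\begin{cases}1-\ell&\text{if $\ell$ divides both $m$ and $r$},\\ 1&\text{otherwise.}\end{cases}$$
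Therefore $D_m=1-q^{m-1}t$ if $\ell\nmid m$, and $D_m=(1-q^{m-1}t)/(1-t^\ell)$ if $\ell\mid m$. By Theorem \ref{Thm:det}, $\det\Sh_n=\prod_{i=0}^{n-1}(1-q^it)$ for $n<\ell$. This is the familiar determinant of small quantum $\mathfrak{sl}_2$. For $n\geq\ell$ the factors $D_m$ cancel, as they must since $B^n=0$.
\end{example}

\begin{example}
Let $G=S_3$, and let $B$ be the $12$-dimensional Fomin--Kirillov algebra. It is generated by elements $x_\sigma$ indexed by the transpositions, with $gx_\sigma=\sgn(g)x_{g\sigma g^{-1}}$. Thus $q=-1$. The components $B^0$ and $B^4$ are trivial, and $B^3\cong B^1$. The component $B^2$ has dimension $2$ over each $3$-cycle $\kappa$, and $\kappa$ acts there with the two primitive cube roots of unity as eigenvalues. Let $\Sigma_2$ and $\Sigma_3$ be the sums of the transpositions and of the $3$-cycles. Then
\begin{align*}
\beta_{1,1}(t)&=1-(t+t^3)\Sigma_2+2t^2\Sigma_3+t^4,\\
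\beta_{\sigma,1}(t)&=1+(t+t^3)\sigma+t^4,\\
\beta_{\kappa,1}(t)&=1-t^2(\kappa+\kappa^2)+t^4 .
\end{align*}
At $t=1$ these act on the eight simple weights as follows.
\begin{center}
\begin{tabular}{c|ccc|cc|ccc}
$g$ & \multicolumn{3}{c|}{$1$} & \multicolumn{2}{c|}{$\sigma$} & \multicolumn{3}{c}{$\kappa$}\\
$W_g$ & trivial & sign & $2$-dim. & $+$ & $-$ & $1$ & $\omega$ & $\omega^2$\\ \hline
$\beta_{g,1}(1)$ & $0$ & $12$ & $0$ & $4$ & $0$ & $0$ & $3$ & $3$
\end{tabular}
\end{center}
By Theorem \ref{Thm:finite}, exactly four Verma modules are simple. They are the four found in \cite{PV} by direct computation.

We can also see Theorem \ref{Thm:det} at work, say for trivial $W$ in degree two. The braiding $c$ of $B^1\ot B^1$ has the eigenvalue $-1$ five times, and the eigenvalues $-\omega$ and $-\omega^2$ twice each. The quadratic relations span the $(-1)$-eigenspace, and $S^2=c^2$ on $B^2$. Hence
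$$D_1=(1-t)^3,\qquad D_2=\frac{(1+t^2+t^4)^2}{(1-t)^5(1+t+t^2)^2}=\frac{(1-t+t^2)^2}{(1-t)^5},$$
and so $\det\Sh_2=D_1^3D_2=(1-t)^4(1-t+t^2)^2$. This agrees with the direct formula $\Sh_2=(1-t)(1-tc)$ on $B^2$.
\end{example}

\end{document}
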